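# The Homology of Semialgebraic Sets by Piecewise Linear Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bürgisser, Cucker and Tonelli-Cueto that the homology of a semialgebraic set described by a lax formula can be computed, stably, in weak exponential time. We interpolate the polynomials linearly on a triangulation adapted to their condition. The contraction principle shows that this changes the sign sets only by a homeomorphism, and what is left is a computation with polytopes. The argument applies to all Boolean formulas and lowers the exponent of the condition number from $O(n^2)$ to $O(n)$.

**AMS classification numbers:** 14P10, 65D18, 65Y20, 68Q25

## 1 Introduction

Finitely many real polynomials in $n$ variables partition $\mathbb R^n$ according to their signs, and any union of the parts is called a *semialgebraic set*. The homology of such a set can be obtained from a cylindrical algebraic decomposition [10], at a cost doubly exponential in $n$.

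Numerical algorithms do better on most inputs. They need not halt on ill-posed data, and their cost is governed by a condition number. When this cost is singly exponential outside a set of exponentially small measure, one speaks of *weak exponential time* [2]. Starting from the grid method of Cucker and Smale [13], weak exponential algorithms were found for projective sets [12], basic semialgebraic sets [7], sets given by lax formulas [8], and finally all semialgebraic sets [9]. Our purpose is to prove the main theorem of [8] by elementary means.

**Statement of the main result.** Fix $n\ge2$ and positive integers $d_1,\dots,d_q$ with maximum $D$. Let $\mathcal P_{\mathbf d}[q]$ be the space of tuples $p=(p_1,\dots,p_q)$ of real polynomials in $n$ variables with $\deg p_i\le d_i$. Its dimension is $N$, and $\mathbb S^{N-1}$ is its unit sphere for the Weyl norm. This norm and the condition number $\overline\kappa_{\rm aff}(p)\in[1,\infty]$ of [8] are recalled in Section 3.

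A Boolean formula $\Phi$ in the signs of the $p_i$ defines a set $W(p,\Phi)\subseteq\mathbb R^n$. It is *lax* if it uses only $\wedge$, $\vee$ and the relations $\le,=,\ge$. We write $\mathsf{size}(\Phi)$ for its number of connectives (counted as at least $1$) and $\mathsf{size}(p,\Phi):=N+\mathsf{size}(\Phi)$. Cost is the number of arithmetic operations and comparisons in $\mathbb R$. All implied constants are absolute.

**Theorem 1.1.** *Given $p\in\mathcal P_{\mathbf d}[q]$ with $\overline\kappa_{\rm aff}(p)<\infty$ and a Boolean formula $\Phi$, algorithm* Homology *of §7.2 returns the Betti numbers and torsion coefficients of $W(p,\Phi)$, and*

**(i)** $\mathsf{cost}(p,\Phi)\le\mathsf{size}(\Phi)\,\big(nqD\,\overline\kappa_{\rm aff}(p)\big)^{O(n)}$.

*For $p$ uniformly distributed on $\mathbb S^{N-1}$,*

**(ii)** $\mathsf{cost}(p,\Phi)\le\mathsf{size}(\Phi)\,q^{O(n)}(nD)^{O(n^2)}$ *with probability at least $1-(nqD)^{-n}$, and*

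**(iii)** $\mathsf{cost}(p,\Phi)\le2^{O(\mathsf{size}(p,\Phi)^{1+2/D})}$ *with probability at least $1-2^{-\mathsf{size}(p,\Phi)}$.*

*The algorithm is numerically stable. Apart from exact computations with integers, it only evaluates the normalized polynomials and their gradients. The output and the bounds are unchanged if these evaluations are done in floating point with $O(\log(nD\overline\kappa_{\rm aff}(p)))$ bits.*

**Observation 1.2.** (i) Theorem 1.1 contains [8, Theorem 1.1]. There $\Phi$ is lax, the first two bounds are $\mathsf{size}(\Phi)q^{O(n)}(nD\overline\kappa_{\rm aff}(p))^{O(n^2)}$ and $\mathsf{size}(\Phi)q^{O(n)}(nD)^{O(n^3)}$, and the third is the same. It also contains the extension of that theorem to general formulas [9, Theorem 1.1].

(ii) In the arXiv version of [8], the probabilistic bounds are derived by inserting a tail estimate for $\overline\kappa_{\rm aff}$ into the first bound. This gives a factor $q^{O(n^3)}$ in part (ii), and a constant depending on $D$ in part (iii). We use an adaptive mesh in order to obtain both parts as stated. For part (i), a uniform mesh would do.

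**Relations with previous work and new ideas.** The proof in [8] approximates basic sets by point clouds, using the reach estimates and the sampling results of [7]. It then glues the pieces by means of Whitney stratifications, Thom's first isotopy lemma, semialgebraic triangulations, an explicit nerve theorem and Mayer–Vietoris sequences. Further arguments deal with the hyperplane at infinity and with the volume of tubes around the ill-posed inputs. The sequel [9] adds the Gabrielov–Vorobjov construction.

We use none of these tools. We approximate the functions instead of the set, and a single homeomorphism then serves for all formulas. Besides calculus and the orthogonal invariance of the Weyl norm, the only result we quote is the polynomial time computation of Smith normal forms [15].

Several ideas are borrowed.

- Piecewise linear approximation of zero sets is classical [1]. The closest geometric result is due to Boissonnat and Wintraecken [4], who prove its topological correctness on fine and thick triangulations by deforming the function into its interpolant. Our Theorem 2.1 is a statement of this kind for all sign sets at once. Its proof uses the familiar device of cutting a deformation into pieces of small support.
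- The triangulation of a balanced tree of cubes follows Bern, Eppstein and Gilbert [3].
- An adaptive grid for the present problem was proposed by Han [14], within the point cloud method and with a conjectural cost bound. Cucker, Ergür and Tonelli-Cueto [11] bound the expected size of a subdivision through a local condition number, for a single hypersurface. Section 7 follows their approach.
- Our margin $\rho$ is a variant of the inverse local condition number of [7, 12], whose Lipschitz continuity was already exploited in [7].

What we add is the combination of these ideas, the short proof of Theorem 2.1, and the resulting bounds.

## 2 Overview of the Algorithm

We state here four results from which Theorem 1.1 follows. We assume that no $p_i$ vanishes identically, since otherwise $\overline\kappa_{\rm aff}(p)=\infty$.

### 2.1 Homogenization

Let $p_i^{\mathsf h}$ be the homogenization of $p_i$ in degree $d_i$. Put $f_0:=X_0$, $d_0:=1$, and $f_i:=p_i^{\mathsf h}/\|p_i^{\mathsf h}\|$ for $i\ge1$. On $\mathbb R^{n+1}\setminus\{0\}$ define
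$$g_i(x):=\|x\|^{1-d_i}f_i(x),\qquad i=0,\dots,q.$$
These functions are smooth and positively homogeneous of degree one. For a map $G=(G_0,\dots,G_q)$ on $\mathbb S^n$, let
$$\mathsf S(G,\Phi):=\{x\in\mathbb S^n\mid G_0(x)>0\text{ and the signs of }G_1(x),\dots,G_q(x)\text{ satisfy }\Phi\}.$$
The map $y\mapsto(1,y)/\|(1,y)\|$ is a homeomorphism from $W(p,\Phi)$ onto $\mathsf S(g,\Phi)$.

We compute on $M:=\partial[-1,1]^{n+1}$, which is identified with $\mathbb S^n$ by $x\mapsto\hat x:=x/\|x\|$.

### 2.2 Stability of signs

For $x\in\mathbb S^n$, let $t_i(x):=\nabla g_i(x)-g_i(x)x$ be the gradient of $g_i$ along the sphere. For a nonempty $L\subseteq\{0,\dots,q\}$ put $g^L:=(g_i)_{i\in L}$ and
$$\sigma_L(x):=\min_{\|\lambda\|=1}\Big\|\sum_{i\in L}\lambda_it_i(x)\Big\|.$$
The *margin* of $g$ at $x$ is
$$\rho(x):=\min_{1\le|L|\le n+1}\max\big\{\|g^L(x)\|,\ \sigma_L(x)\big\}.\tag{2.1}$$
We also set $\eta(x):=\rho(x)/(8(n+1))$. Both functions are extended to $\mathbb R^{n+1}\setminus\{0\}$ as constants along rays. Distances on $\mathbb S^n$ are Euclidean.

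**Theorem 2.1 (Sign Stability Theorem).** *Assume $\rho>0$. Let $\ell:\mathbb S^n\to\mathbb R^{q+1}$ be such that every $x\in\mathbb S^n$ has a neighborhood on which each $\ell_i-g_i$ is $\eta(x)$-Lipschitz and at most $\eta(x)$ in absolute value. Then there is a homeomorphism $\theta$ of $\mathbb S^n$ with $\operatorname{sgn}\ell_i\circ\theta=\operatorname{sgn}g_i$ for all $i$. In particular, $\mathsf S(g,\Phi)$ and $\mathsf S(\ell,\Phi)$ are homeomorphic for every $\Phi$.*

We prove this in Section 4.

### 2.3 Interpolation

Algorithm Interpolate (§6.1) tiles $M$ with cubes whose sides are proportional to the local margin. We denote the number of these cubes by $T$.

**Proposition 2.2.** *If $\overline\kappa_{\rm aff}(p)<\infty$, then* Interpolate *halts and $T\le(nD\overline\kappa_{\rm aff}(p))^{O(n)}$. Whenever it halts, it returns, at cost $((nqD)^nT)^{O(1)}$:*

1. *a triangulation $\mathcal T$ of $M$ with at most $4^nn!\,T$ simplices of dimension $n$;*
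2. *a continuous map $\ell:\mathbb R^{n+1}\to\mathbb R^{q+1}$, linear with rational coefficients on the cone over each simplex, for which the hypotheses of Theorem 2.1 hold.*

### 2.4 Computation of homology groups

**Proposition 2.3.** *From $\mathcal T$, $\ell$ and $\Phi$ one can compute a simplicial complex $\mathfrak C$ homotopy equivalent to $\mathsf S(\ell,\Phi)$, and its homology, at cost $\mathsf{size}(\Phi)((nq)^nT)^{O(1)}$.*

Propositions 2.2 and 2.3 are proved in Section 6.

### 2.5 Probabilistic estimates

**Proposition 2.4.** *For $p$ uniform on $\mathbb S^{N-1}$ we have $\mathbb E\,T\le q^{O(n)}(nD)^{O(n^2)}$.*

This is proved in §7.1.

## 3 Condition and Margin

The Weyl norm of a form $f=\sum_\alpha f_\alpha X^\alpha$ of degree $d$ is given by $\|f\|^2=\sum_\alpha\binom d\alpha^{-1}f_\alpha^2$. It is invariant under orthogonal changes of variables [6, §16.1]. For tuples the squared norms are added, and $\|p\|:=\|p^{\mathsf h}\|$.

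Let $F$ be a tuple of forms, $\Delta$ the diagonal matrix of the square roots of their degrees, and $\mathrm D_xF$ the derivative of $F|_{\mathbb S^n}$ at $x$. Put $\mu(F,x):=\|F\|\,\|\mathrm D_xF^\dagger\Delta\|$ if $\mathrm D_xF$ is onto, and $\mu(F,x):=\infty$ otherwise. Define
$$\kappa(F,x):=\big(\mu(F,x)^{-2}+\|F(x)\|^2/\|F\|^2\big)^{-1/2}.$$
Then $\overline\kappa_{\rm aff}(p)$ is the maximum of $\kappa(F,x)$ over $x\in\mathbb S^n$ and over the nonempty subtuples $F$ of $(\|p\|X_0,p_1^{\mathsf h},\dots,p_q^{\mathsf h})$ with at most $n+1$ entries.

**Lemma 3.1.**

1. *If $\|x\|\ge1$, then $\|\nabla^2g_i(x)\|\le2D$.*
2. *On an $n$-dimensional cube of side $h$ contained in $M$, the margin varies by at most $4(n+1)Dh$.*
3. *We have $1/(\sqrt2\,\overline\kappa_{\rm aff}(p))\le\rho\le1$.*

*Proof.* (1) Let $x\perp v$ be unit vectors and $d=d_i$. By invariance we may take $x=e_0$ and $v=e_1$. Then
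$$g_i(x+sv)=(a+bs+cs^2+\cdots)(1+s^2)^{(1-d)/2},$$
where $|a|\le1$, $|b|\le\sqrt d$ and $|c|\le\binom d2^{1/2}$. Hence $|g_i(x)|\le1$ and $\|t_i(x)\|\le\sqrt D$. The second derivative at $s=0$ is $2c-(d-1)a$, which is at most $3D$ in absolute value by these bounds alone. Since in fact $a^2+c^2/\binom d2\le1$ (with $c=0$ if $d=1$), Cauchy–Schwarz improves this to $\sqrt{2d(d-1)+(d-1)^2}\le2D$. The claim follows because $\nabla^2g_i(x)x=0$ and $\nabla^2g_i$ is homogeneous of degree $-1$.

(2) When $x$ moves in the cube at unit speed, $\hat x$ has speed at most $1$. So $g_i(\hat x)$ has speed at most $\sqrt D$, and $t_i(\hat x)$ has speed at most $2D+\sqrt D+1\le4D$. The cube has diameter $\sqrt n\,h$. Finally, if all the $g_i$ and $t_i$ change by at most $\varepsilon$, then (2.1) changes by at most $\sqrt{n+1}\,\varepsilon$.

(3) The set $L=\{0\}$ gives $\rho\le1$. If $F$ is the subtuple indexed by $L$, then on the sphere $F/\|F\|=Sg^L$, with $S$ diagonal and its diagonal entries in $(0,1]$. Thus $\|F(x)\|/\|F\|\le\|g^L(x)\|$. As the diagonal entries of $\Delta$ are at least $1$, the number $\mu(F,x)^{-1}$ is at most the $|L|$-th singular value of $S\,\mathrm D_xg^L$, and so at most $\sigma_L(x)$. Therefore $\kappa(F,x)^{-1}\le\sqrt2\max\{\|g^L(x)\|,\sigma_L(x)\}$. ∎

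## 4 Geometry

This section proves Theorem 2.1. Write $e:=\ell-g$. We call a function $\psi:\mathbb S^n\to[0,1]$ *admissible* if it is $1$-Lipschitz, and we put $G_\psi:=g+\psi e$. We pass from $G_0=g$ to $G_1=\ell$ by changing $\psi$ in one small region at a time.

**Lemma 4.1.** *Every $x\in\mathbb S^n$ has an open neighborhood $U$ with the following property. If two admissible functions $\psi,\psi'$ agree outside $U$, then some homeomorphism $\theta$ of $\mathbb S^n$ satisfies $\operatorname{sgn}G_{\psi'}\circ\theta=\operatorname{sgn}G_\psi$.*

*Proof.* Write $\rho$ and $\eta$ for their values at $x$, and let $L:=\{i\mid|g_i(x)|\le\eta\}$. A nonempty $L'\subseteq L$ with at most $n+1$ elements has $\|g^{L'}(x)\|<\rho$, so (2.1) gives $\sigma_{L'}(x)\ge\rho$. Any $n+1$ tangent vectors are dependent. Hence $|L|\le n$, and $\sigma_L(x)\ge\rho$ if $L\neq\varnothing$.

Choose an orthonormal basis $z_1,\dots,z_{n-|L|}$ of the tangent vectors at $x$ that are orthogonal to all $t_i(x)$ with $i\in L$. Define $\Theta:\mathbb S^n\to\mathbb R^n$ by
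$$\Theta(y):=\big(g^L(y),\ \rho\langle z_1,y\rangle,\dots,\rho\langle z_{n-|L|},y\rangle\big).$$
All singular values of $\mathrm D_x\Theta$ are at least $\rho$. By the inverse function theorem, $\Theta$ maps a compact neighborhood $K$ of $x$ homeomorphically onto a closed ball $B$, with a $(2/\rho)$-Lipschitz inverse. Let $U\subseteq K$ correspond to the interior of $B$. We take $B$ so small that the hypothesis on $e$ holds on $K$, and that $|g_i|>\eta$ on $K$ for $i\notin L$. For these $i$ and every admissible $\psi$, the function $g_i+\psi e_i$ has the sign of $g_i(x)$ throughout $K$.

Let $r:\mathbb R^n\to B$ be the nearest-point projection, which is $1$-Lipschitz. For admissible $\psi$ put
$$E_\psi:=(\psi e^L,0)\circ\Theta^{-1}\circ r:\ \mathbb R^n\to\mathbb R^n .$$
Each $\psi e_i$ is $2\eta$-Lipschitz on $K$, so $E_\psi$ has Lipschitz constant at most $4\sqrt n\,\eta/\rho\le\frac12$. By the contraction principle, $\mathrm{id}+E_\psi$ is a homeomorphism of $\mathbb R^n$. On $K$, the first $|L|$ components of $(\mathrm{id}+E_\psi)\circ\Theta$ are $G_\psi^L$.

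If $\psi=\psi'$ outside $U$, then $E_\psi=E_{\psi'}$ outside the interior of $B$. So the homeomorphism
$$\omega:=(\mathrm{id}+E_{\psi'})^{-1}\circ(\mathrm{id}+E_\psi)$$
is the identity there, and it therefore maps $B$ onto itself. Let $\theta$ be $\Theta^{-1}\circ\omega\circ\Theta$ on $K$ and the identity elsewhere. On $K$ we have $G^L_{\psi'}\circ\theta=G^L_\psi$, and the other components have fixed signs. Outside $K$ we have $G_{\psi'}=G_\psi$. ∎

*Proof of Theorem 2.1.* Cover $\mathbb S^n$ by neighborhoods $U_1,\dots,U_k$ as in Lemma 4.1, and take a smooth partition of unity $\varphi_1,\dots,\varphi_k$ subordinate to them. For a large enough integer $m$, all the functions
$$\frac{a+\varphi_1+\dots+\varphi_j}{m},\qquad a=0,\dots,m-1,\quad j=0,\dots,k,$$
are admissible. In the lexicographic order of $(a,j)$ they lead from $0$ to $1$, and two consecutive ones agree outside some $U_j$. Compose the homeomorphisms given by the lemma. ∎

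## 5 Topology

A *cell decomposition* of $M$ is a finite partition into relatively open convex polytopes, the *cells*, such that the closure of each cell is a union of cells. We order the cells by inclusion of closures.

Choose a point $b_C$ in every cell $C$. By increasing dimension, cone the already triangulated boundary of $C$ from $b_C$. The result is the *barycentric triangulation* of $M$. Its simplices correspond to the chains of cells, and each open simplex lies in the largest cell of its chain. The following fact is standard.

**Lemma 5.1.** *The union $Y$ of any set $P$ of cells deformation retracts onto the simplicial complex of chains in $P$.*

*Proof.* A point $\sum_C\lambda_Cb_C$ of the barycentric triangulation lies in $Y$ exactly when the largest cell with $\lambda_C>0$ belongs to $P$. For $s\in[0,1]$, multiply the $\lambda_C$ with $C\notin P$ by $1-s$ and renormalize. The largest cell keeps a positive coefficient, so this homotopy is well defined on $Y$ and stays in $Y$. It fixes the complex of chains in $P$ and ends in it. ∎

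## 6 Algorithms

### 6.1 Grids

Put $\Lambda:=100(n+1)^3D$. The cubes below are closed $n$-dimensional faces, contained in $M$, of the grids $h\mathbb Z^{n+1}$ with $h=1,\frac12,\frac14,\dots$

> **Algorithm** Interpolate
>
> **Input:** $p\in\mathcal P_{\mathbf d}[q]$.
>
> 1. Start with the $2^{n+1}(n+1)$ cubes of side $1$ that tile $M$.
> 2. While there is an untested cube, with side $h$ and center $c$:
>    - compute rational approximations, within $h$, of all $g_i(\hat c)$ and $t_i(\hat c)$;
>    - if the value of (2.1) for these approximations is at most $3\Lambda h$, *split* the cube into $2^n$ cubes of side $h/2$; otherwise declare it a *leaf*.
> 3. Triangulate the leaves as in §6.2, obtaining $\mathcal T$.
> 4. At each vertex $v$, let $\ell_i(v)$ be a rational number within $h_{\min}^2$ of $g_i(v)$, where $h_{\min}$ is the least side of a leaf. Extend $\ell$ linearly to the cone over each simplex.
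>
> **Output:** $\mathcal T$ and $\ell$.

The test in step 2 is a rational computation. Indeed, $\sigma_L>\varepsilon$ holds exactly when the Gram matrix of $(t_i)_{i\in L}$ minus $\varepsilon^2I$ is positive definite, which Gaussian elimination decides.

By Lemma 3.1(2), the tested value differs from $\rho(x)$ by at most $\sqrt{n+1}\,h+4(n+1)Dh\le\Lambda h$, for every $x$ in the cube. Hence
$$\rho\le4\Lambda h\quad\text{on a split cube of side }h,\tag{6.1}$$
while $\rho>2\Lambda h$ on a leaf of side $h$. Since $\rho\le1$, no initial cube is a leaf. So every leaf has a split parent, and
$$2\Lambda h<\rho\le8\Lambda h\quad\text{on a leaf of side }h.\tag{6.2}$$
In particular, **the sides of two leaves that meet differ by a factor of at most $2$.**

### 6.2 Triangulation and interpolation

For $x\in M$, let $h(x)$ be the least side of a leaf containing $x$. Let $C(x)$ be the relatively open face of the grid $h(x)\mathbb Z^{n+1}$ that contains $x$. We claim that the sets $C(x)$ form a cell decomposition.

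The leaf that realizes $h(x)$ contains $\overline{C(x)}$. So every $y\in\overline{C(x)}$ has $h(y)\le h(x)$, and therefore $C(y)\subseteq\overline{C(x)}$. Now suppose that some $y\in C(x)$ lies in a smaller leaf. The ancestor of side $h(x)$ of that leaf contains $y$, hence all of $C(x)$, hence $x$. But this ancestor was split, contrary to the definition of $h(x)$. Thus $h(y)=h(x)$ and $C(y)=C(x)$ for all $y\in C(x)$, which proves the claim.

We let $\mathcal T$ be the barycentric triangulation whose vertices are the centers of these cells.

An $n$-simplex $\tau$ of $\mathcal T$ comes from a chain $C_0<\dots<C_n$ with $\dim C_k=k$. Here $C_n$ is the interior of a leaf, say of side $h$. Let $v_k$ be the center of $C_k$, and $h_k$ the value of $h(\cdot)$ on $C_k$. Then $h_0\le\dots\le h_n=h$, and each $h_k$ is $h/2$ or $h$.

Renumber the coordinates so that $x_0=\pm1$ on $\tau$ and $C_k$ is parallel to the axes $1,\dots,k$. As $C_{k-1}$ lies in a facet of $C_k$, the coordinates of $v_k-v_{k-1}$ satisfy
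$$|(v_k-v_{k-1})_j|\ \begin{cases}\le(h_k-h_{k-1})/2&\text{if }1\le j<k,\\=h_k/2&\text{if }j=k,\\=0&\text{otherwise.}\end{cases}\tag{6.3}$$
So $\tau$ has volume at least $(h/4)^n/n!$, and a leaf contains at most $4^nn!$ such simplices.

**Lemma 6.1.** *On the cone over $\tau$ we have $\|\nabla(\ell_i-g_i)\|\le25(n+1)^2Dh$.*

*Proof.* By homogeneity it is enough to bound $w:=\nabla(\ell_i|_{\operatorname{cone}\tau})-\nabla g_i(x)$ for $x\in\tau$. Euler's identity $g_i(x)=\langle\nabla g_i(x),x\rangle$ gives
$$\langle w,v_k\rangle=\big[\ell_i(v_k)-g_i(v_k)\big]+\big[g_i(v_k)-g_i(x)-\langle\nabla g_i(x),v_k-x\rangle\big].$$
By Taylor's formula and Lemma 3.1(1), $|\langle w,v_k\rangle|\le h^2+nDh^2\le\delta:=(n+1)Dh^2$. Then (6.3) yields
$$h_k|w_k|\le4\delta+(h_k-h_{k-1})\big(|w_1|+\dots+|w_{k-1}|\big),\qquad k=1,\dots,n.$$
If $h_k=h_{k-1}$, this gives $|w_k|\le8\delta/h$. There is at most one other index $k$, and for it we get $|w_k|\le4k\delta/h$. Hence $|w_1|+\dots+|w_n|\le12n\delta/h$.

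Finally, $|\langle w,v_0\rangle|\le\delta$ gives $|w_0|\le\delta+12n\delta/h$. So $\|w\|\le25n\delta/h$. ∎

*Proof of Proposition 2.2.* By (6.1) and Lemma 3.1(3), no cube of side less than $1/(6\Lambda\overline\kappa_{\rm aff}(p))$ is split. So the algorithm halts when $\overline\kappa_{\rm aff}(p)<\infty$, with
$$h_{\min}\ge\frac1{12\Lambda\overline\kappa_{\rm aff}(p)}\qquad\text{and}\qquad T\le2^{n+1}(n+1)\,h_{\min}^{-n}.\tag{6.4}$$

Whenever it halts, (6.2) shows that $\rho>0$. Let $x\in M$. For every $n$-simplex containing $x$, the bound in Lemma 6.1 equals $2\Lambda h/(8(n+1))$, which is less than $\eta(x)$ by (6.2). The cones over these simplices cover a ball around $\hat x$. Integrating along segments shows that $\ell_i-g_i$ is $\eta(x)$-Lipschitz on this ball. By Euler's identity it is also bounded by $\eta(x)$ at the unit vectors of the ball. So the hypotheses of Theorem 2.1 hold.

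It remains to bound the cost. At most $2T$ cubes are tested, and each test involves at most $(q+1)^{n+1}$ sets $L$. We have $N\le q(D+1)^n$ and $\log_2(1/h_{\min})\le T$. Rounding and approximate square roots are done by bisection, after scaling each $p_i$ so that its largest coefficient has modulus $1$. The cells are those open faces of leaves whose centers lie in no smaller leaf, and $\mathcal T$ is obtained by listing their chains. All of this costs $((nqD)^nT)^{O(1)}$. ∎

### 6.3 Computation of the simplicial complex

*Proof of Proposition 2.3.* Partition $M$ according to the signs of $\ell_0,\dots,\ell_q$ and of the barycentric coordinates of $\mathcal T$. All these functions are affine on each simplex, so this is a cell decomposition. One cell lies in the closure of another exactly when its sign vector arises from the other's by setting some entries to zero.

Let $P$ be the set of cells on which $\ell_0>0$ and $\Phi$ holds. Their union is the radial image of $\mathsf S(\ell,\Phi)$. By Lemma 5.1 we may take for $\mathfrak C$ the complex of chains in $P$.

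Inside a closed $n$-simplex of $\mathcal T$, the cells are faces of an arrangement of at most $m:=q+n+2$ hyperplanes. There are at most $(m+1)^n$ cells of dimension $n$, and every cell has at most $m$ facets. Hence there are $(nq)^{O(n)}$ chains, and in particular $(nq)^{O(n)}$ cells.

To list these cells, first find the vertices, by solving the systems formed by $n$ of the $m$ equations and keeping the unique solutions that lie in the simplex. A cell of positive dimension contains the midpoint between any point of an open facet and any of its vertices off that facet. So it suffices to repeat the following $n$ times: form all midpoints between a known point and a vertex, and keep one point for each sign vector.

In total we get $(nq)^{O(n)}T$ cells and chains, in time polynomial in this number. We evaluate $\Phi$ once per cell. The Betti numbers and torsion coefficients of $\mathfrak C$ are read off from the Smith normal forms of its boundary matrices. By Kannan and Bachem [15], the Smith normal form of an integer matrix is computable in time polynomial in the bit size of the matrix. ∎

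### 6.4 Finite precision

As in [12], stability means that a precision controlled by the condition guarantees the exact output. Real numbers enter only through the approximations in steps 2 and 4 of Interpolate, and our proofs allow arbitrary errors within the stated tolerances. By (6.4), these tolerances are at least $(12\Lambda\overline\kappa_{\rm aff}(p))^{-2}$.

The quantities to be approximated are $f_i(\hat x)$, $\nabla f_i(\hat x)-d_if_i(\hat x)\hat x$ and $\|x\|f_i(\hat x)$, for $x\in M$. A form of Weyl norm $1$ has value at most $1$ and gradient of norm at most $D$ on the sphere, as one sees at $e_0$. Replacing coefficients by their absolute values preserves the norm. So the absolute values of the terms of $f_i(\hat x)$, or of one of its partial derivatives, add up to at most $D$.

In floating point with unit round-off $u$, each term has relative error $(nD)^{O(1)}u$. This includes the rounding of the input and its normalization, provided sums are formed pairwise, with depth $O(n\log(D+1))$. The absolute errors are therefore $(nD)^{O(1)}u$. Thus $u=(nD\overline\kappa_{\rm aff}(p))^{-c}$ is small enough for an absolute constant $c$, which proves the stability claim of Theorem 1.1.

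## 7 Random Data and Proof of the Main Result

### 7.1 Random tuples

**Lemma 7.1.** *Let $u$ be uniform on $\mathbb S^{m-1}$ and let $\Pi$ be an orthogonal projection of rank $k\ge1$. Then $\operatorname{Prob}\{\|\Pi u\|\le\varepsilon\}\le(3\sqrt m\,\varepsilon)^k$.*

*Proof.* Write a standard Gaussian vector as $z=Ru$, with $R=\|z\|$ independent of $u$. By Markov's inequality, $R\le\sqrt{2m}$ with probability at least $\frac12$. Hence
$$\operatorname{Prob}\{\|\Pi u\|\le\varepsilon\}\le2\operatorname{Prob}\{\|\Pi z\|\le\sqrt{2m}\,\varepsilon\}\le2\big(2\sqrt{m/\pi}\,\varepsilon\big)^k\le(3\sqrt m\,\varepsilon)^k.\qquad∎$$

Let $\nu$ be the uniform probability measure on $\mathbb S^n$, and put $m:=\binom{n+D}n\le(D+1)^n$.

**Lemma 7.2.** *For $p$ uniform on $\mathbb S^{N-1}$ and every $\varepsilon>0$,*
$$\mathbb E\,\nu\{\rho\le\varepsilon\}\le(q+1)^{n+1}\big(3\sqrt{(n+2)m}\,\varepsilon\big)^{n+1}.$$

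*Proof.* Normalizing a Gaussian tuple shows that $f_1,\dots,f_q$ are independent and uniform on their unit spheres. Compose all of $f_0,\dots,f_q$ with one independent, uniformly random orthogonal transformation. Then all $q+1$ forms, including $f_0$, are independent and uniform. The expectation we want is the probability that $\rho(e_0)\le\varepsilon$ for this new tuple. Note that $g_i(e_0)$ and the $n$ entries of $t_i(e_0)/\sqrt{d_i}$ are coordinates of $f_i$ in an orthonormal basis.

Suppose that $\rho(e_0)\le\varepsilon$. Then for some $L$, of size $k\le n+1$, we have $|g_i(e_0)|\le\varepsilon$ for all $i\in L$, and $\|\sum_{i\in L}\lambda_it_i(e_0)\|\le\varepsilon$ for a unit vector $\lambda$. As is usual for least singular values [16], choose $j\in L$ with $|\lambda_j|\ge1/\sqrt k$. Then $t_j(e_0)$ is within $\sqrt k\,\varepsilon$ of the span of the other $k-1$ vectors.

There are at most $(q+1)^{n+1}$ pairs $(L,j)$. Fix one of them. For each of the $k-1$ forms $f_i$ with $i\in L\setminus\{j\}$, one coordinate is at most $\varepsilon$ in absolute value. Given these forms, the span above has codimension at least $n-k+1$ in $e_0^\perp$. Together with $|g_j(e_0)|\le\varepsilon$, this forces a fixed projection of $f_j$, of rank $n-k+2$, to have norm at most $\sqrt{k+1}\,\varepsilon$. The ranks add up to $n+1$, and Lemma 7.1 gives the bound. ∎

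*Proof of Proposition 2.4.* The Jacobian of $x\mapsto\hat x$ on $M$ is $\|x\|^{-(n+1)}$. So a cube of side $h$ projects onto a set of $\nu$-measure at least $n^{-O(n)}h^n$. By (6.1), the number of split cubes of side $h$ is at most $n^{O(n)}h^{-n}\,\nu\{\rho\le4\Lambda h\}$. Every leaf is one of the $2^n$ children of a split cube. Lemma 7.2 therefore gives
$$\mathbb E\,T\le n^{O(n)}(q+1)^{n+1}\big(12\Lambda\sqrt{(n+2)m}\big)^{n+1}\sum_{h=1,\frac12,\frac14,\dots}h^{-n}h^{n+1}\le q^{O(n)}(nD)^{O(n^2)}.\qquad∎$$

### 7.2 Proof of the Main Result

> **Algorithm** Homology
>
> **Input:** $p\in\mathcal P_{\mathbf d}[q]$ and a Boolean formula $\Phi$.
>
> 1. $(\mathcal T,\ell)\leftarrow$ Interpolate$(p)$.
> 2. Compute $\mathfrak C$ and $H_*(\mathfrak C)$ as in §6.3.
>
> **Output:** $H_*(\mathfrak C)$.
>
> **Postcondition:** $H_*(\mathfrak C)\cong H_*(W(p,\Phi))$.

By §2.1, Theorem 2.1 and Propositions 2.2 and 2.3,
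$$W(p,\Phi)\cong\mathsf S(g,\Phi)\cong\mathsf S(\ell,\Phi)\simeq\mathfrak C .$$
So the algorithm is correct, and its stability was shown in §6.4. The same two propositions give
$$\mathsf{cost}(p,\Phi)\le\mathsf{size}(\Phi)\big((nqD)^nT\big)^{O(1)}.$$
Part (i) follows from the bound on $T$ in Proposition 2.2.

By Proposition 2.4 and Markov's inequality, for every $t\ge1$ we have
$$\mathsf{cost}(p,\Phi)\le\mathsf{size}(\Phi)\,q^{O(n)}(nD)^{O(n^2)}\,t^{O(1)}$$
with probability at least $1-1/t$. The choice $t=(nqD)^n$ proves part (ii).

For part (iii), put $s:=\mathsf{size}(p,\Phi)$ and $t:=2^s$. Since $nq\le N\le s$, the logarithm of the bound is $O(s+n^2\log(nD))$. We also have $s\ge\binom{n+D}n$.

- If $D\le2$, then $s\ge n^D/2$. So $s^{1+2/D}\ge n^3/8$, which dominates $n^2\log(nD)$ up to a constant.
- If $D\ge3$, then $s\ge\max\{n^3/6,\,n,\,D\}$. So $n^2\log(nD)=O(s^{2/3}\log s)=O(s)$.

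In both cases the cost is $2^{O(s^{1+2/D})}$. This completes the proof of Theorem 1.1. ∎
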